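# The Diffraction Limit on Mirror Thermal Noise in Gravitational-Wave Interferometers, and Light Beams That Reach It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshaping an arm cavity's light beam lowers the thermal noise of its mirrors, but only as far as diffraction losses allow. Mesa beams lower the thermoelastic noise about threefold, and numerically optimized conical beams do better. The true minimum has remained unknown. We find it exactly in the limit of large Fresnel number, for half-infinite test masses.

Let $R$ be the mirror radius, $L$ the arm length, $k$ the wave number, $c=kR^2/L$, and $\epsilon$ the allowed loss per bounce. In this limit diffraction acts as a stop of radius $aR$, where $a$ is fixed by a complete elliptic integral and $1-a^2\simeq(2/\pi c)\ln(1/\epsilon)$. An exact sum rule shows that no mirror shape and no mixture of modes can usefully illuminate the region outside the stop. We construct nearly conical mirrors whose beams attain the least noise possible inside it, for thermoelastic noise, coating noise, or any weighted sum of the two. Their thermoelastic advantage over mesa beams, Laguerre-Gauss beams and coating-optimized beams grows without bound. The sum rule also tightens the known bound on coating noise at Advanced LIGO's actual parameters.

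## I. Introduction and Summary

Thermal motion of the mirror faces limits ground-based gravitational-wave detectors in their most sensitive band. The light averages this motion over its intensity profile, so a wide, smooth profile is desirable. But only a few parts per million (ppm) of the light may miss the mirror on each bounce. This paper determines the best compromise between these demands.

### A. The Context: Beam Shaping Since the Mesa Proposal

D'Ambrosio, O'Shaughnessy, Strigin, Thorne and Vyatchanin [1] showed that mesa beams reduce thermoelastic noise power by about a factor 3 relative to Gaussian beams. They expected their design to be nearly optimal and left the question open.

Pierro *et al.* [3] minimized the noise over all profiles confined to the mirror, ignoring diffraction. The minimizer is flat for coating noise and is a dome, $\propto\sqrt{R^2-r^2}$, for substrate thermoelastic noise. The resulting *absolute bounds* do not depend on the arm length. They also approximated these profiles by truncated prolate spheroidal expansions. This gave trial values of the noise, with no proof that they are bounds and no mirror to support the fields.

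Bondarescu, Kogan and Chen (BKC) [4] minimized the coating noise numerically for $R=17$ cm and 1 ppm clipping loss. Their *conical beam* improves on the mesa beam by factors of 2.32 in coating noise and 3.32 in thermoelastic noise. It is the best design known to us, but it comes from a local search in a nonconvex problem.

Recent work concentrates on Laguerre-Gauss (LG) modes [5,6]. These need only spherical mirrors but gain less: LG$_{2,2}$ gains a factor 2.37 in coating noise over a Gaussian beam [6], compared with 5.45 for the conical beam.

### B. The Physical Origin of the Limit; Motivation for Exchanging Center and Rim

Light arriving at one mirror has come from the finite aperture of the other, so its spatial bandwidth is limited. Light from the far mirror's rim lies at the edge of this band, and it has little bandwidth left with which to form a sharp boundary. Light from the far mirror's center has the whole band available.

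A mesa cavity illuminates rim from rim. It should be better to illuminate each mirror's rim from the other's center. Each point should also receive only one ray, because interference fringes raise the thermoelastic noise. These considerations motivate our construction, though the proofs do not rely on them.

### C. Summary of Analysis and Results

In terms of the complete elliptic integrals with parameter $m$, define

$$
B(m)=E(m)-(1-m)K(m)=\frac{\pi m}{4}\Big(1+\frac m8+\frac{3m^2}{64}+\cdots\Big). \tag{1.1}
$$

Since $B'=K/2$, this function increases from $B(0)=0$ to $B(1)=1$. By *the limit* we mean

$$
c\to\infty,\qquad \epsilon\to0,\qquad \frac{\ln(1/\epsilon)}{c}\to 2B(1-a^2),\qquad 0<a\le1 . \tag{1.2}
$$

This scaling retains the competition between mirror size and loss. LIGO has $c\simeq40$ and $a\simeq0.9$.

Let $N_1$ and $N_0$ be the thermoelastic and coating noise integrals, defined in Eq. (1.5) below. Our conclusions are these:

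1. *In the limit, the least noise that any two-mirror cavity can have is*
$$
N_1^{\min}\to\frac{3}{4a^3},\qquad N_0^{\min}\to\frac1{\pi a^2}. \tag{1.3}
$$
*For a weighted sum of the two noises, it is the minimum over profiles confined to radius $aR$* (Sec. IV C).

2. *Cavities with two identical, explicitly given mirrors attain these values* (Secs. II and III). The thermoelastic optimum is a *dome beam*. Where its mirrors are illuminated, their limiting slope lies between $aR/L$ and $1.22\,aR/L$. At any fixed loss, our cavities approach the absolute bounds of Ref. [3] as $c\to\infty$.

3. *In the same limit, the thermoelastic noise diverges for mesa beams, for Gaussian and other single LG modes, and for all beams that minimize the coating noise* (Sec. IV D).

4. *For $R=17$ cm, $L=4$ km, $\lambda=1064$ nm and 1 ppm loss, no beam lowers the coating noise by more than a factor 6.43 relative to the Gaussian beam* (Appendix B). The absolute bound allowed 6.91.

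Items 1–3 are asymptotic. We have not evaluated the new beams numerically, and we do not claim that they outperform BKC's beam at LIGO's value of $c$.

Several of our tools are borrowed. The target profiles and the use of prolate functions come from Ref. [3], and matching mirrors to wavefronts comes from Refs. [1,4]. Power-conserving ray maps are standard in beam shaping [7], and conformal maps like that of Sec. IV A are standard in approximation theory [8]. What we believe to be new is the sum rule, the construction of a resonant beam with the best possible loss exponent, and the resulting exact minimum.

### D. Notation and Model

Transverse lengths are in units of $R$, so a mirror occupies $r=|\mathbf x|\le1$. We write $P$ for restriction to this disk, $\|\cdot\|$ for the $L^2$ norm on the plane, and $C$ for constants independent of $c$.

We use Fresnel diffraction. Write the field leaving one mirror as $e^{-icr^2/2}g$ and the field reaching the other as $e^{icr^2/2}u$. Up to a constant phase,

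$$
u=Fg,\qquad (Fg)(\mathbf x)=\frac{c}{2\pi}\int e^{-ic\,\mathbf x\cdot\mathbf y}g(\mathbf y)\,d^2y . \tag{1.4}
$$

The operator $F$ is unitary. On axisymmetric functions it is real and symmetric, and $F^2=1$. Because $g=Pg$, every incident field is *band limited*: it contains only wave vectors with $|\boldsymbol\kappa|\le c$.

The field's profile is $I=|u|^2/\|u\|^2$, and its loss is $\int_{r>1}I\,d^2x$. For half-infinite test masses, the noise spectral densities are proportional to $N_q/R^{q+2}$, where [2,3]

$$
N_q[I]=\int|\boldsymbol\kappa|^q\,|\hat I(\boldsymbol\kappa)|^2\frac{d^2\kappa}{(2\pi)^2},\qquad \hat I=\int I e^{-i\boldsymbol\kappa\cdot\mathbf x}d^2x . \tag{1.5}
$$

Here $q=1$ for substrate thermoelastic noise and $q=0$ for coating noise. As in Ref. [3], $I$ is the whole incident profile.

We write $N$ for any fixed, nonzero combination of $N_0$ and $N_1$ with nonnegative weights. Then $\sqrt N$ is a norm, and

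$$
N_0[f]=\|f\|^2,\qquad N_1[f]\le\|f\|\,\|\nabla f\| . \tag{1.6}
$$

Finally, $N^{\min}$ is the infimum of $N$, averaged over the two mirrors, among all mirror shapes and steady circulating fields with loss at most $\epsilon$ at each mirror.

## II. Nearly Conical Mirrors and the Beams They Support

### A. The Ray Map and the Seed Field

Fix $0<\alpha<1$. A *target* is an axisymmetric profile $J$ of unit power that vanishes for $r>\alpha$, is smooth, positive and nonincreasing for $r<\alpha$, and is proportional to $\sqrt{\alpha^2-r^2}$ near its edge. The main example is the dome

$$
J_\alpha(r)=\frac{3}{2\pi\alpha^3}\sqrt{\alpha^2-r^2}. \tag{2.1}
$$

Let $M(r)$ be the target's power inside radius $r$. Define the ray map $\sigma$ by

$$
M(r)+M(\sigma(r))=1 . \tag{2.2}
$$

It is smooth and decreasing on $(0,\alpha)$, and it is its own inverse. For the dome,

$$
(1-r^2/\alpha^2)^{3/2}+(1-\sigma^2/\alpha^2)^{3/2}=1. \tag{2.3}
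$$

Since $J$ is nonincreasing, $M(r)\ge r^2/\alpha^2$, and so $r^2+\sigma^2\le\alpha^2$. This gives the inequality that will control the losses:

$$
\mu(r)\equiv r^2+(1-r^2)\sigma^2\le\alpha^2-r^2\sigma^2<\alpha^2 . \tag{2.4}
$$

Let $r_*$ be the fixed point of $\sigma$, and put $\phi(r)=r_*^2/2+\int_{r_*}^r\sigma\,dr$. Then

$$
\phi(r)+\phi(\sigma(r))=r\,\sigma(r), \tag{2.5}
$$

because the two sides have the same derivative and agree at $r_*$.

Choose a smooth step $\zeta(t)$ that rises from 0 for $t\le1$ to 1 for $t\ge2$. For small $\tau>0$, define the seed field

$$
u_{\rm s}=Ae^{ic\phi},\qquad A=\zeta_\tau\sqrt J,\qquad \zeta_\tau=\zeta\Big(\frac M\tau\Big)\,\zeta\Big(\frac{1-M}\tau\Big). \tag{2.6}
$$

The amplitude $A$ is smooth and is supported in a closed annulus within $0<r<\alpha$. Until Sec. III B, we hold $J$ and $\tau$ fixed as $c\to\infty$.

*When phase conjugated and propagated, the seed reproduces itself:*

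$$
\|F\bar u_{\rm s}-u_{\rm s}\|=O(1/c). \tag{2.7}
$$

To see this, apply stationary phase [9] to Eq. (1.4). The phase $-[\phi(|\mathbf y|)+\mathbf x\cdot\mathbf y]$ is stationary only at $\mathbf y=-\sigma(r)\mathbf x/r$, where by Eq. (2.5) it equals $\phi(r)$. The Hessian of $\phi$ there has eigenvalues $1/\sigma'(r)<0$ and $r/\sigma(r)>0$, so it contributes no additional phase. The leading amplitude is $A(\sigma)|\sigma\sigma'/r|^{1/2}$. This equals $A(r)$, because Eq. (2.2) gives $J(\sigma)\sigma|\sigma'|=J(r)r$ and $\zeta_\tau(\sigma)=\zeta_\tau(r)$.

The remainder is uniformly $O(1/c)$ for $r\le2$. For $r>2$ there is no stationary point, and integration by parts gives $O((cr)^{-j})$ for every $j$. This proves Eq. (2.7).

### B. Removing the Leaky Components

The error in Eq. (2.7) is far larger than the loss we can allow. We remove its leaky part using Slepian's generalized prolate functions $\psi_n$, which have the following properties [10].

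They are real, axisymmetric, entire, and orthonormal on the plane. They satisfy $FP\psi_n=\gamma_n\psi_n$, with $\gamma_n$ real and $0<|\gamma_n|<1$. The functions $e_n=P\psi_n/|\gamma_n|$ form an orthonormal basis for axisymmetric functions on the disk. Finally,

$$
\mathcal D\psi_n\equiv-\frac1r\big[r(1-r^2)\psi_n'\big]'+c^2r^2\psi_n=\chi_n\psi_n,\qquad \chi_n\ge4n(n+1). \tag{2.8}
$$

Call an index $n$ *retained* if $\chi_n\le c^2\alpha^2$. Appendix A shows that

$$
\eta\equiv\max_{n\ \rm retained}(1-\gamma_n^2)\le\exp\{-c\,[2B(1-\alpha^2)-o(1)]\}. \tag{2.9}
$$

*The seed lies almost entirely in the retained functions.* Put $\beta_n=\langle e_n,u_{\rm s}\rangle$. For any smooth radial $Y$ supported within the support of $A$,

$$
c^{-2}\mathcal D(Ye^{ic\phi})=e^{ic\phi}\,(\mu Y+c^{-1}\mathcal KY).
$$

Here $\mathcal K$ is a second-order differential operator whose coefficients and their derivatives are bounded on that support, uniformly in $c\ge1$.

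Suppose $z_n\equiv\chi_n/c^2>\alpha^2$. By Eq. (2.4), the function $1/(\mu-z_n)$ and its derivatives are $O(1/z_n)$ on the support. Taking $Y=A/(\mu-z_n)$ and using the symmetry of $\mathcal D$ gives

$$
\beta_n=-\frac1c\Big\langle e_n,\;e^{ic\phi}\,\mathcal K\frac{A}{\mu-z_n}\Big\rangle .
$$

Repeating this step gives $|\beta_n|\le C(cz_n)^{-2}$. Since $z_n\ge\max(\alpha^2,4n^2/c^2)$, it follows that

$$
\sum_{n\ \rm not\ retained}|\beta_n|^2=O(c^{-3}). \tag{2.10}
$$

We now define our beam by the finite sum

$$
u=\sum_{n\ \rm retained}u_n\psi_n,\qquad
u_n=\begin{cases}\mathrm{Re}\,\beta_n,&\gamma_n>0,\\ i\,\mathrm{Im}\,\beta_n,&\gamma_n<0.\end{cases} \tag{2.11}
$$

Equation (2.7) implies $\sum|\gamma_n\bar\beta_n-\beta_n|^2=O(c^{-2})$. For retained $n$, $|\gamma_n|$ is within $\eta$ of 1, so $\sum|u_n-\beta_n|^2=O(c^{-2})$ over those indices. The differences $\psi_n-e_n$ are mutually orthogonal, with squared norms at most $2\eta$ for retained $n$. Together with Eq. (2.10), these facts give

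$$
\|u-u_{\rm s}\|=O(1/c). \tag{2.12}
$$

### C. Mirror Shape and Diffraction Losses

A mirror of height $\delta z(r)$ turns an incident field $v$ into the outgoing field $P\,e^{icr^2-2ik\delta z}v$. Give both mirrors the shape

$$
k\,\delta z=\tfrac12cr^2+\arg u . \tag{2.13}
$$

With the arm length tuned to resonance, one bounce and one transit are then described by the contraction $Tv=FP[(\bar u/u)v]$. Our choice of coefficients gives

$$
Tu=FP\bar u=\sum|\gamma_n|\,u_n\psi_n .
$$

Therefore

$$
\|Tu-u\|\le\eta\|u\|,\qquad \|(1-P)u\|^2\le\eta\|u\|^2 . \tag{2.14}
$$

We can now bound the loss of the finite-mirror cavity without the clipping approximation. Let the round-trip amplitude reflectivity be any fixed $r_I<1$. Inject light whose first pass reaches the end mirror as $(1-r_I)u$, which is possible because $u$ is band limited. The steady field $w$ at the end mirror obeys $w=(1-r_I)u+r_IT^2w$, so

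$$
w-u=r_I(1-r_IT^2)^{-1}(T^2u-u).
$$

Thus both $w$ and the field $Tw$ at the input mirror lie within $2\eta\|u\|/(1-r_I)$ of $u$. By Eq. (2.14), *the loss at each mirror is at most $\eta\,[1+o(1)]$.*

## III. Thermal Noise of the New Beams

### A. Absence of Fringes

Closeness of the fields does not by itself control $N_1$, which is sensitive to fine ripples. Let $v$ be any of the band-limited fields $u$, $w$ and $Tw$, and put $e=v-u_{\rm s}$. Then $\|e\|=O(1/c)$.

For $|\boldsymbol\kappa|\ge2c$ we have $\hat v=0$, while integration by parts gives $\hat u_{\rm s}=O(|\boldsymbol\kappa|^{-j})$ for every $j$. Hence

$$
\|\nabla e\|=O(1),\qquad \|\nabla^2e\|=O(c),\qquad \sup|e|\le\int|\hat e|\frac{d^2\kappa}{(2\pi)^2}=O(1). \tag{3.1}
$$

The last estimate uses the Schwarz inequality on $|\boldsymbol\kappa|\le2c$.

The intensity error is $f=|v|^2-A^2=2\,\mathrm{Re}(\bar u_{\rm s}e)+|e|^2$. Since $\sup|\nabla u_{\rm s}|=O(c)$, it obeys $\|f\|=O(1/c)$ and $\|\nabla f\|=O(1)$. By Eq. (1.6),

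$$
N\big[\,|v|^2-A^2\big]=O(1/c). \tag{3.2}
$$

The same estimates determine the limiting mirror shape. Away from the axis, the one-dimensional Sobolev inequality gives $e=O(c^{-1/2})$ and $e'=O(c^{1/2})$. So wherever $A>0$, the physical slope of the mirror tends to

$$
\frac RL\,[\,r+\sigma(r)\,]. \tag{3.3}
$$

For the dome, $r+\sigma$ rises from $\alpha$ at the center to $2\alpha(1-2^{-2/3})^{1/2}=1.217\alpha$ at $r_*$, and returns to $\alpha$ at the edge. The mirror is thus nearly a cone of slope $R/L$, the shape that BKC's search also produced.

### B. Removing the Cutoff

Consider $\Delta_\tau=(\zeta_{\tau/2}^2-\zeta_\tau^2)J$. It is supported on two rings that together carry power $O(\tau)$. Since $J$ is bounded, $\|\Delta_\tau\|=O(\tau^{1/2})$.

The inner ring has area $O(\tau)$, and on it $|\nabla\Delta_\tau|=O(\tau^{-1/2})$. The outer ring lies a distance $d\sim\tau^{2/3}$ from the edge and has area $O(d)$, and on it $|\nabla\Delta_\tau|=O(d^{-1/2})$. Hence $\|\nabla\Delta_\tau\|=O(1)$, and $\sqrt{N[\Delta_\tau]}=O(\tau^{1/4})$. Summing over $\tau,\tau/2,\tau/4,\dots$ gives

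$$
N[J-A^2]=O(\tau^{1/2}). \tag{3.4}
$$

Now let $J_*$ be any axisymmetric, nonincreasing, unit-power profile in $r\le a$ with finite $N$. It is a limit, in the norm $\sqrt N$, of targets with $\alpha<a$. To obtain them, shrink $J_*$ slightly, convolve it with a narrow, smooth, radially decreasing bump, and mix in a small multiple of a dome whose radius $\alpha<a$ exceeds that of the resulting support.

For each such target, $B(1-\alpha^2)>B(1-a^2)$. By Eqs. (1.2) and (2.9), the cavity's loss is therefore below $\epsilon$ for all large $c$. Let the target approach $J_*$ and let $\tau\to0$, both slowly enough as $c\to\infty$. Equations (3.2) and (3.4) then give

$$
\limsup N^{\min}\le N[J_*]. \tag{3.5}
$$

The argument also applies at fixed $\epsilon$, with $a=1$.

## IV. The Limit on All Cavities

### A. An Exact Sum Rule

Let $I$ now be the profile of any incident field, or of any incoherent mixture of such fields. We assume no symmetry and use only

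$$
I\ge0,\qquad \int I\,d^2x=1,\qquad \hat I=0\ \text{ for }|\boldsymbol\kappa|>2c .
$$

The angular average of $I$ is $\bar I(r)=(2\pi)^{-2}\int\hat I\,\mathsf J_0(|\boldsymbol\kappa|r)\,d^2\kappa$, where $\mathsf J_0$ is the Bessel function. It therefore extends to an even entire function, bounded by a constant times $e^{2c|\mathrm{Im}\,z|}$.

For $0<\alpha<1$, define in the upper half plane

$$
W(z)=\int_0^z\sqrt{\frac{t^2-\alpha^2}{t^2-1}}\;dt, \tag{4.1}
$$

with the branch of the square root that tends to 1 at infinity. Then $W(z)-z$ is bounded, and $W(-x)=-\overline{W(x)}$ for real $x$.

On $[0,\alpha]$, $W$ is real, and $W(\alpha)=B(\alpha^2)$. On $[\alpha,1]$,

$$
W=B(\alpha^2)-iS_\alpha(r),\qquad S_\alpha(r)=\int_\alpha^r\sqrt{\frac{t^2-\alpha^2}{1-t^2}}\;dt . \tag{4.2}
$$

The substitution $t^2=1-(1-\alpha^2)\sin^2\theta$ gives $S_\alpha(1)=B(1-\alpha^2)$. For $r>1$, $\mathrm{Im}\,W$ stays equal to $-S_\alpha(1)$.

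The function $z\bar I(z)e^{2icW(z)}$ is analytic and $O(|z|)$ in the upper half plane, and it is integrable on the real axis. Multiply it by $(1-i\delta z)^{-3}$ with $\delta>0$, close the contour, and let $\delta\to0$ by dominated convergence. Its integral along the real axis vanishes. Combining the contributions of $x$ and $-x$ gives the sum rule

$$
\boxed{\ \int I(\mathbf x)\,G(r)\,d^2x=0,\qquad G=\mathrm{Im}\,e^{2icW}.\ } \tag{4.3}
$$

It holds at every $c$ and for every $\alpha$.

### B. The Dark Rim

Choose $\alpha$ so that $|\sin[2cB(\alpha^2)]|=1$. Then $|G|\le1$ for $r<\alpha$, and $|G|\le e^{2cB(1-\alpha^2)}$ for $r>1$. Between these radii, $G$ has a single sign and its magnitude is $e^{2cS_\alpha}$. If the loss is at most $\epsilon$, Eq. (4.3) gives

$$
\int_{\alpha<r<1}I\,e^{2cS_\alpha(r)}\,d^2x\le1+\epsilon\,e^{2cB(1-\alpha^2)} . \tag{4.4}
$$

Define $a_c$ by $\ln(1/\epsilon)=2cB(1-a_c^2)$, and suppose $a_c^2+2/c<1$. Since $B'\ge\pi/4$, a suitable $\alpha$ exists with $a_c^2\le\alpha^2\le a_c^2+2/c$. For this $\alpha$, the right side of Eq. (4.4) is at most 2. The total power outside any radius $\rho\in(\alpha,1]$ therefore obeys

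$$
\Pi(\rho)\le3e^{-2cS_\alpha(\rho)}\le3\exp\Big[-\tfrac43c\sqrt{2\alpha}\,(\rho-\alpha)^{3/2}\Big]. \tag{4.5}
$$

*In the limit, the power outside any radius greater than $a$ tends to zero, whatever the mirror shapes.* For $a<1$ this follows from Eq. (4.5), and for $a=1$ it follows from $\epsilon\to0$.

### C. The Minimum Noise

Take any sequence of profiles with losses at most $\epsilon$, and pass to a subsequence along which $N$ tends to its lower limit. By Sec. IV B, a further subsequence converges weakly to a unit measure $J$ supported in $r\le a$. Its Fourier transforms converge pointwise, so Fatou's lemma gives

$$
\liminf N[I]\ge N[J]. \tag{4.6}
$$

If $N[J]$ is finite, then $J$ is square integrable. Its symmetric decreasing rearrangement has the same $N_0$ and no larger $N_1$ [11], and it is one of the profiles allowed in Eq. (3.5). The upper and lower bounds therefore coincide:

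$$
\lim N^{\min}=\inf\Big\{N[J]:\ J\ge0,\ \int J\,d^2x=1,\ J=0\text{ for }r>a\Big\}. \tag{4.7}
$$

For $N_0$, the Schwarz inequality shows that the infimum is $1/\pi a^2$, attained only by the flat profile.

For $N_1$ we use a classical identity from the theory of the penny-shaped crack [12]:

$$
(-\nabla^2)^{1/2}J_t=\frac{3}{4t^3}(1-V_t),\qquad
V_t=\begin{cases}0,&r<t,\\[2pt] \dfrac2\pi\Big[\arccos\dfrac tr+\dfrac{t}{\sqrt{r^2-t^2}}\Big],&r>t.\end{cases}
$$

It gives $N_1[J_t]=3/4t^3$. The Schwarz inequality for the quadratic form $N_1$ then gives

$$
N_1[I]\ge\frac3{4t^3}\Big(1-\int IV_t\,d^2x\Big)^2 . \tag{4.8}
$$

With $t=a$, this shows that the infimum in Eq. (4.7) is $3/4a^3$, attained by the dome, in agreement with Ref. [3]. This completes the proof of items 1 and 2.

Equation (4.8) also yields a bound at finite $c$. If $\rho+d\le1$, the average of $V_t$ over $\rho\le t\le\rho+d$ vanishes for $r<\rho$. Elsewhere it is at most $1+(2/\pi)\sqrt{2/d}\le2/\sqrt d$. Choosing the best $t$ in this interval, we find

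$$
N_1[I]\ge\frac{3}{4(\rho+d)^3}\Big[1-\frac{2\,\Pi(\rho)}{\sqrt d}\Big]_+^2 . \tag{4.9}
$$

For $a<1$, take $d=1/c$ and let $\rho-\alpha$ be a large multiple of $(c^{-1}\ln c)^{2/3}$. Then no beam can fall below $3/4a_c^3$ by a fraction greater than $O[(c^{-1}\ln c)^{2/3}]$.

### D. Comparison with Earlier Beams

Inequality (4.6) holds for any weakly convergent family of profiles. If the limiting profile has infinite $N_1$, the family's thermoelastic noise must diverge. This is so for a point and for a circle. It is also so for a flat disk, where $|\hat J|^2$ decays on average as $\kappa^{-3}$ and the divergence is logarithmic.

*Mesa beams.* A mesa field is a uniform disk convolved with a Gaussian of width $c^{-1/2}$ [1]. Its limiting profile is a flat disk or a point, so its thermoelastic noise diverges.

*Coating-optimized beams.* Suppose a family of cavities has $N_0\to1/\pi a^2$, as the global minimizers of BKC's objective do. By Eq. (4.6) and uniqueness, its limiting profile is the flat disk. Its thermoelastic noise also diverges.

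*LG beams, including the Gaussian.* In the basis LG$_{p,l}$, multiplication by $r^2$ is tridiagonal in $p$, with entries proportional to $2p+|l|+1$ and $\sqrt{p(p+|l|)}$. The loss constraint keeps the mean of $r^2$ bounded. If $p$ stays bounded, the profile collapses onto a point or a circle. If $p\to\infty$, the entries become locally constant, so the moments of $r^2$ tend to those of an arcsine distribution or a point mass. None of these limits is square integrable, so both $N_0$ and $N_1$ diverge.

This proves item 3.

### E. Numbers for LIGO

Table I evaluates Eq. (1.3) with $a=a_c$. For comparison, a Gaussian profile $\propto e^{-r^2/r_o^2}$ has $N_0=1/(2\pi r_o^2)$ and $N_1=1/(2\sqrt{2\pi}\,r_o^3)$.

**Table I.** Factors by which the noise power is reduced relative to a Gaussian beam, for $L=4$ km and $\lambda=1064$ nm. In the first row, the Gaussian radius is 4.49 cm and the mesa value is the finite-test-mass result of Ref. [1]. In the other rows, $r_o^{-2}=\ln10^6$ and the mesa and conical values are from Ref. [4].

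| Mirror and loss | $c$ | $a_c^2$ | Noise | Eq. (1.3) | Mesa | Conical |
|---|---|---|---|---|---|---|
| 15.7 cm, 10 ppm | 36.4 | 0.804 | thermoelastic | 8.2 | 2.95 | — |
| 17 cm, 1 ppm | 42.7 | 0.799 | thermoelastic | 9.8 | 3.43 | 11.38 |
| 17 cm, 1 ppm | 42.7 | 0.799 | coating | 5.52 | 2.35 | 5.45 |

At finite $c$, Eq. (1.3) is an estimate and not a bound, because a real beam's soft edge extends somewhat past $a_c$. With no adjustable parameter, it matches BKC's coating result to about 1 per cent. Their thermoelastic noise lies 14 per cent below it, which indicates the size of the corrections at $c\simeq40$. Appendix B gives a rigorous bound on the coating noise at these parameters.

## V. Conclusions and Future Research

At large Fresnel number, the optimality question raised in Ref. [1] has an exact answer. Diffraction removes an outer ring of the mirror from use, and it imposes no other penalty on thermoelastic or coating noise. Mirrors that exchange center and rim make full use of the remaining disk.

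Three matters need further study. First, the beams (2.11) should be evaluated and refined numerically at realistic $c$.

Second, finite test masses require a different noise integral, and the difference may be substantial for beams this wide. The sum rule and the construction concern only the light, so both remain available.

Third, we have not analyzed parasitic modes, tilts or figure errors. BKC found their conical cavity much more sensitive to misalignment than a mesa cavity, and we expect the same of these mirrors.

## Appendix A: Leakage of the Retained Prolate Functions

Tunneling exponents like that in Eq. (2.9) are familiar from formal asymptotics of prolate functions, and in one dimension their order of magnitude has been established rigorously [13]. We need the exact constant for the disk, so we give a proof.

Let $\psi$ be a retained function, with $0\le\chi\le c^2\alpha^2$. Equation (2.8) reads

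$$
(p\psi')'=q\psi,\qquad p=r(1-r^2),\qquad q=r(c^2r^2-\chi).
$$

If $\psi(1)$ vanished, this equation would force every Taylor coefficient at $r=1$ to vanish. We may therefore rescale so that $\psi(1)=1$. The quantity $1-\gamma^2$ is the fraction of the power of $\psi$ that lies outside $r=1$.

*Inside the mirror.* On $(\alpha,1)$ we have $q>0$ and $p\psi'=-\int_r^1q\psi\,dr$, so $\psi$ is positive and decreasing. The function $y=-p\psi'/\psi\ge0$ obeys $y'=y^2/p-q$.

Choose a smooth $\nu$, compactly supported in $(\alpha,1)$, with $0\le\nu<S_\alpha'$. Put $Y=cp\nu$. On the support of $\nu$, the quantity $q-Y^2/p$ is at least a positive constant times $c^2$, whereas $Y'=O(c)$. For large $c$ we therefore have $Y'\ge Y^2/p-q$ throughout $(\alpha,1)$, and so

$$
(y-Y)'\le\frac{y+Y}{p}\,(y-Y).
$$

Near $r=1$ we have $y-Y=y\ge0$. Integrating inward gives $y\ge Y$ on all of $(\alpha,1)$, that is, $-\psi'/\psi\ge c\nu$. Thus $\psi\ge\exp(c\int\nu\,dr)$ on a fixed interval just outside $r=\alpha$, and

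$$
\int_0^1\psi^2r\,dr\ge C^{-1}\exp\Big(2c\int\nu\,dr\Big). \tag{A1}
$$

*Outside the mirror.* For $r>1$, put $\tilde p=-p>0$. The function $\psi^2+\tilde p\,\psi'^2/q$ equals 1 at $r=1$, and its derivative is $-(\tilde pq)'\psi'^2/q^2\le0$. Hence $|\psi|\le1$ and $\psi'(2)=O(c)$.

For $r\ge2$, the function $Z=\sqrt{\tilde p}\,\psi$ obeys $Z''+QZ=0$, where

$$
Q=c^2+\frac{c^2-\chi}{r^2-1}-\frac{(\sqrt{\tilde p})''}{\sqrt{\tilde p}} .
$$

For large $c$ we have $Q\ge c^2/2$ and $|Q'|\le Cc^2/r^3$. The energy $\mathcal E=Z'^2+QZ^2$ satisfies $\mathcal E(2)=O(c^2)$ and $\mathcal E'\le(|Q'|/Q)\mathcal E$. So $\mathcal E=O(c^2)$ everywhere, $|Z|\le C$, and $\psi^2\le C/r^3$. It follows that

$$
\int_1^\infty\psi^2r\,dr\le C. \tag{A2}
$$

All the constants are uniform over retained indices. Since $\int\nu\,dr$ can be made as close as we wish to $S_\alpha(1)=B(1-\alpha^2)$, Eqs. (A1) and (A2) prove Eq. (2.9).

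## Appendix B: A Bound at Advanced LIGO's Parameters

Here $c=42.67$ and $\epsilon=10^{-6}$. The sum rule remains valid if $c$ is replaced by any $c'\ge c$.

Take $\alpha^2=0.82$, for which $B(0.82)=0.74986$ and $B(0.18)=0.14479$. Choose $c'$ so that $2c'B(0.82)=41\pi/2$, which gives $c'=42.94$. Then $G=e^{2c'S_\alpha}$ on the rim $\alpha<r<1$, and $\epsilon\,e^{2c'B(0.18)}<0.252$.

Put $U=1-G/20$. Equation (4.3) gives

$$
\int_{r<1}IU\,d^2x\ge1-\epsilon-\frac{0.252}{20}>0.9873 .
$$

Since $I\ge0$, we may replace $U$ by its positive part. With $y=r^2$, the Schwarz inequality then gives

$$
\pi N_0\ge0.9873^2\Big/\int_0^1U_+^2\,dy . \tag{B1}
$$

Define $\ell=[3\alpha\sqrt{1-\alpha^2}/2c']^{2/3}=0.05647$.

*The rim.* For $y>\alpha^2$ we have $y(1-y)\le\alpha^2(1-\alpha^2)$, and so $2c'S_\alpha\ge[(y-\alpha^2)/\ell]^{3/2}$. The rim's contribution to the integral in Eq. (B1) is thus at most

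$$
\ell\int_0^\infty\big(1-e^{t^{3/2}}/20\big)_+^2\,dt .
$$

The integrand is nonincreasing. At $t=0,\frac14,\dots,2$ it is at most 0.903, 0.890, 0.863, 0.818, 0.747, 0.637, 0.471, 0.244 and 0.024, and it vanishes at $t=\frac94$. The contribution is therefore below $1.40\,\ell<0.0791$.

*The interior.* For $y<\alpha^2$ we have $G=\cos\theta$, with $\theta=2c'[W(\alpha)-W(r)]$. The weight

$$
\omega=\Big|\frac{dy}{d\theta}\Big|=\frac1{c'}\sqrt{\frac{y(1-y)}{\alpha^2-y}}
$$

decreases as $\theta$ increases. At $y=\alpha^2-\ell$ we have $\theta\le1$, and the weight there is $\omega_1\le1/(2c'\sqrt\ell)<0.05$.

Split $\omega$ into $(\omega-\omega_1)_+$ and $\min(\omega,\omega_1)$. The first part contributes positively to $\int\omega\cos\theta\,d\theta$, because it is supported where $\theta\le1$. The second contributes at least $-\omega_1$, by the second mean value theorem. The interior's contribution is therefore at most

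$$
0.82\Big(1+\frac1{400}\Big)+\frac{0.05}{10}<0.8271 .
$$

Inserting both contributions into Eq. (B1) gives

$$
\pi N_0>\frac{0.9873^2}{0.9062}>1.075 .
$$

The Gaussian beam with 1 ppm clipping loss has $\pi N_0=\frac12\ln10^6=6.908$. No beam can improve on it by more than $6.908/1.075<6.43$, which proves item 4.
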